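\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}
\newcommand{\tot}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\poly}{poly}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Horizon-free regret for online $k$-submodular maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give polynomial-time algorithms for online $k$-submodular maximization whose approximate regret does not grow with the number $T$ of rounds.
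For monotone functions with $k\ge2$, and for nonmonotone functions with $k\ge5$, the $\frac{k}{2k-1}$-regret on $n$ elements is at most $k^{O(1)}n$.
For each fixed $k$, both the ratio and the regret are optimal.
For submodular and bisubmodular functions, the $1/2$-regret is $O(n\log n)$, which is optimal up to the logarithm.
The previous bounds at these ratios grow as $\sqrt T$.
Our approach is to sharpen the linearized greedy analysis until it pays for the second-order term of online linear optimization.
\end{abstract}

\section{Introduction}
\emph{Submodular functions} model the value of a set under diminishing returns.
\emph{$k$-submodular functions}~\cite{HK} do the same when each selected element also receives one of $k$ labels.
They are defined on $(k+1)^V=\{0,1,\dots,k\}^V$, where $V=[n]$ and $0$ means ``unlabeled''.
The cases $k=1$ and $k=2$ are submodularity and bisubmodularity.

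In \emph{online $k$-submodular maximization}, a player chooses $x_t\in(k+1)^V$ in each round $t\in[T]$.
The player then gets oracle access to a $k$-submodular function $f_t:(k+1)^V\to[0,1]$ and earns $f_t(x_t)$.
The adversary may choose $f_t$ on the basis of all earlier rounds.
As the offline problem is hard, performance is measured by the \emph{$\alpha$-regret}
\[
\E\Bigl[\alpha\max_{o}\sum_{t\in[T]}f_t(o)-\sum_{t\in[T]}f_t(x_t)\Bigr].
\]

Soma~\cite{Soma}, extending Roughgarden and Wang~\cite{RW}, proved an $O(nk\sqrt T)$ bound for $\alpha=1/2$, and for $\alpha=\frac k{2k-1}$ in the monotone case.
Harvey, Liaw, and Soma~\cite{HLS} obtained $1/2$-regret $O(\sqrt{nT})$ for $k=1$.
Aggarwal~\cite{Agg} raised the nonmonotone ratio to $(\sqrt{17}-3)/2$ for $k=3,4$ and to $\frac k{2k-1}$ for $k\ge5$, again with regret of order $\sqrt T$.
Beating $1/2$ by a constant for nonmonotone $k\le2$ takes exponentially many queries~\cite{FMV,WZ}.
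By a theorem of Chen~\cite{Chen}, so does beating $\frac k{2k-1}$ for monotone functions.
We ask how small the regret of an efficient player can be at these thresholds.

\subsection{Our contribution}
We show that the dependence on $T$ can be removed.

\begin{theorem}\label{thm:main}
There are randomized algorithms that take $\poly(n,k)$ time per round and have the following guarantees for all $T$ and all $n\ge3$.
\begin{itemize}
\item[(a)] For monotone functions with $k\ge2$, and for arbitrary functions with $k\ge5$, the $\frac k{2k-1}$-regret is at most $k^{O(1)}n$.
\item[(b)] For arbitrary functions with $k\in\{3,4\}$, the $1/2$-regret is $O(n)$.
\item[(c)] For arbitrary functions with $k\in\{1,2\}$, the $1/2$-regret is $O(n\log n)$.
\end{itemize}
In each setting, every algorithm has worst-case regret $\Omega(\min\{T,n\log(k+1)\})$.
\end{theorem}

Thus, for fixed $k$, the optimal regret in (a) and (b) is $\Theta(\min\{T,n\})$.
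We do not close the factor $\log n$ in (c), and we do not optimize the power of $k$ in (a).
Part (b) is included to cover every $k$. Its ratio is below the best known one, and it is much easier than the other parts.

As in earlier work, the player keeps a \emph{belief} about the optimal label of each element and updates it by online linear optimization.
The learner pays a term that is quadratic in its feedback, so it suffers when one element has large influence.
We show that such an element always leaves slack in the approximation guarantee.
In case (a), a function that is tight for the greedy analysis follows a fractional power law, and an element of influence $s$ forces a deviation of order $s^{2-1/(2k)}$ from it.
In case (c), every nearly tight function is nearly quadratic, and correlated rounding then gains an amount linear in the bias of the belief.

\subsection{Related work}
Online submodular maximization goes back to Streeter and Golovin~\cite{SG}.
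We compare the player with the optimum through the hybrid solutions of \cite{BFNS,ITY}, using the multilinear extension of \cite{HWZ}.
Our certificates are upper linearizations in the sense of Pedramfar and Aggarwal~\cite{PA}.
Lemma~\ref{lem:select} is a version with slack of the selection rules in \cite{ITY,Oshima,Soma,Agg}; the nonmonotone ratio for $k\ge5$ is due to \cite{Agg}.
Quadratic slack of the kind in Lemma~\ref{lem:ray}(ii) appears for $k=1$ in \cite{LLV,EN,QA}.
The rounding in Lemma~\ref{lem:small} is modeled on Trevisan's spectral partitioning~\cite{Trev}.

It is well known that a ratio strictly below that of a linearization allows regret independent of $T$.
Quinn and Aggarwal~\cite{QA} develop this for bandits.
For reserve prices they create such a gap by fixing the reserve of one bidder, and we use a similar device at the end of Section~\ref{sec:two}.
The gap obtained by fixing one element is only of order $1/n$, which by itself would give bounds quadratic in $n$.

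\subsection{Organization}
Section~\ref{sec:pre} collects basic facts and reduces regret bounds to a one-round problem.
Section~\ref{sec:two} proves part (c), Section~\ref{sec:many} proves parts (a) and (b), and Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
We write $\Delta_k$ for the probability simplex, $\|\cdot\|$ for the Euclidean norm, $\circ$ for the entrywise product, and $x_+$ for $\max\{x,0\}$.
The sum of the entries of $b\in\R^k$ is $\tot b$.
A scalar in place of a vector denotes a constant vector.

\subsection{$k$-submodular functions}
Let $k\ge2$, and let $\Delta_{j,i}f(x)$ be the marginal gain of giving label $i$ to an element $j$ that is unlabeled in $x$. Put
\[
\K=\{b\in\R^k: b(i)+b(i')\ge0\text{ for }i\ne i'\}.
\]
For monotone functions we take $\K=\R^k_+$ instead.
Ward and \v{Z}ivn\'y~\cite{WZ} showed that $f$ is $k$-submodular if and only if every vector $(\Delta_{j,i}f(x))_{i\in[k]}$ lies in $\K$ and does not increase when more elements are labeled.
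Hence $f$ has a \emph{full} maximizer $o\in[k]^V$, and every marginal gain has absolute value at most
\[
s(f):=\max_{j,i}\Delta_{j,i}f(\zero).
\]

Let $y=(y_j)_{j\in V}$ with $y_j\in\R^k_+$ and $\tot{y_j}\le1$.
The \emph{multilinear extension} $F(y)$ is the expectation of $f$ when each $j$ independently receives label $i$ with probability $y_j(i)$.
The block $\nabla_jF(y)$ of the gradient is an expected vector of marginal gains.
So it lies in $\K$, does not depend on $y_j$, and is nonincreasing in $y$.
In particular, $F$ is concave along nonnegative directions.
We use these facts without further mention, and we identify full vectors with the vertices of $\Delta_k^V$.

A submodular $g:2^V\to[0,1]$ gives a bisubmodular function
\begin{equation}\label{eq:embed}
f(S,S')=\half\bigl(g(S)+g(V\setminus S')\bigr),
\end{equation}
which agrees with $g$ on full vectors (cf.~\cite{WZ}).
Our algorithms play only full vectors, so the case $k=1$ follows from $k=2$.

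\subsection{Certificates and online linear optimization}
A \emph{certificate} for $f$ is an affine function $\Lambda(y)=\ell_0+\sum_j\ell_j^\top y_j$ on $\Delta_k^V$ such that $\Lambda(o)\ge f(o)$ for every full $o$.
Let $R$ be a differentiable strictly convex function on $\Delta_k$ with minimum $0$ and Bregman divergence $D_R$. Define
\[
\Psi(U)=\max_{\pi\in\Delta_k}\{U^\top\pi-R(\pi)\},\qquad
\stab(\pi,\ell)=\max_{\pi'\in\Delta_k}\{\ell^\top(\pi'-\pi)-D_R(\pi',\pi)\}.
\]
Algorithm~\ref{alg} is follow-the-regularized-leader, fed with a certificate that is chosen after $f_t$ is seen.
We use real arithmetic and regard the $k$-variable convex program defining $\Psi$ as solvable in polynomial time.

\begin{algorithm}[h]
\caption{Learning from certificates}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $R$; a distribution $\mu_\pi$ for each $\pi\in\Delta_k^V$; a list of certificates for each pair $(f,\pi)$.
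\STATE Set $U_j=\zero$ for $j\in V$.
\FOR{$t=1,2,\dots$}
\STATE Let $\pi_{t,j}$ attain $\Psi(U_j)$ for $j\in V$. Play $x_t\sim\mu_{\pi_t}$ and receive $f_t$.
\STATE Estimate the coefficients of all certificates listed for $(f_t,\pi_t)$.
\STATE Select the estimate minimizing $\hat\ell_0+\sum_j\Psi(U_j+\hat\ell_j)$, and add $\hat\ell_j$ to $U_j$ for $j\in V$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Let $\eps_t$ be the largest value of $|\hat\ell_0-\ell_0|+\sum_j\|\hat\ell_j-\ell_j\|_\infty$ over the list of round $t$.
Our lists have polynomial length.
Their coefficients are $\poly(n,k)$-Lipschitz functions of averages of $F$ and $\nabla F$ over points that are easy to sample.
One sample of such an average ranges over an interval of length $O(n\,s(f))$.
So for any $\xi>0$, sampling achieves $\E\eps_t\le\xi s(f_t)$, conditionally on $f_t$ and the past, in time $\poly(n,k,1/\xi)$.

\begin{lemma}\label{lem:ftrl}
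For each $t$, let $\Lambda_t$ be any listed certificate of round $t$, with coefficients $\ell_{t,j}$. Then for every full $o$,
\[
\sum_tf_t(o)\le n\max R+\sum_t\Bigl(\Lambda_t(\pi_t)+\sum_j\stab(\pi_{t,j},\ell_{t,j})+2\eps_t\Bigr).
\]
\end{lemma}
\begin{proof}
If $\pi$ attains $\Psi(U)$, first-order optimality gives $\Psi(U+\ell)-\Psi(U)\le\ell^\top\pi+\stab(\pi,\ell)$.
Let $\hat\Lambda_t$ be the selected estimate, and put $c_t=\hat\ell_0+\sum_j(\Psi(U_j+\hat\ell_j)-\Psi(U_j))$.
Since $\Psi$ is $1$-Lipschitz in $\|\cdot\|_\infty$, the selection rule gives $c_t\le\Lambda_t(\pi_t)+\sum_j\stab(\pi_{t,j},\ell_{t,j})+\eps_t$.
Also $f_t(o)\le\hat\Lambda_t(o)+\eps_t$.
Finally, $\Psi(\zero)=0$ and $U(i)\le\Psi(U)+\max R$ imply $\sum_t\hat\Lambda_t(o)\le\sum_tc_t+n\max R$.
\end{proof}

\section{Bounded $1/2$-regret for bisubmodular maximization}\label{sec:two}
In this section $k=2$ and the labels are $\pm1$.
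We identify $\Delta_2$ with $[-1,1]$, so that a certificate has the form $\ell_0+\ell^\top y$ with $y\in[-1,1]^V$.
For $m\in[-1,1]^V$, let $p(m)_j(\pm1)=(1\pm m_j)/2$ and $\Phi(m)=F(p(m))$.

\subsection{The one-round problem}
\begin{theorem}\label{thm:round2}
There are absolute constants $c_0,C_0>0$ with the following property.
For each $\pi\in[-1,1]^V$ there is an efficiently samplable distribution $\mu_\pi$, and for each bisubmodular $f$ with values in $[0,1]$ there is a list of at most $n$ certificates, one of which satisfies
\[
\|\ell\|_1\le C_0\max f,\qquad
\Lambda(\pi)+c_0\sum_j|\pi_j|\ell_j^2\le2\,\E_{\mu_\pi}f-\half f(\zero).
\]
\end{theorem}

We begin with the continuous form of the greedy analysis.
Fix $J\subseteq V$, and let $p$ equal $p(\pi/2)$ on $J$ and zero elsewhere.
Let $g$ be the function on the remaining elements obtained from $f$ by drawing the labels of $J$ from $p$. Put
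\[
b_j(\tau)=\nabla_jF(\tau p),\qquad \bar b_j=\int_0^1b_j(\tau)\,d\tau,\qquad A=\max_{\tau\in[0,1]}F(\tau p).
\]
Let $L$ be the affine function with $L(o)=\sum_{j\in J}2p_j(-o_j)\bar b_j(o_j)$ for full $o$.
Given $o$, let $z_\tau$ equal $\tau p+(1-\tau)o$ on $J$ and $o$ elsewhere, and let $a_j(\tau)=\nabla_jF(z_\tau)\le b_j(\tau)$.

\begin{lemma}\label{lem:ray}
The following hold, with all sums over $j\in J$.
\begin{itemize}
\item[(i)] $g(o)+L(o)-f(o)=\int_0^1\sigma(\tau)\,d\tau$, where $\sigma=\sum_jp_j(-o_j)\bigl(2(b_j-a_j)(o_j)+\tot{a_j}\bigr)\ge0$.
\item[(ii)] $L(\pi)=g(\zero)-f(\zero)-\frac14\sum_j\pi_j^2\tot{\bar b_j}$.
\item[(iii)] $\int_0^1\sum_j\|b_j\|_1\,d\tau\le26A$ and $A\le e^3\bigl(f(\zero)+\sum_j\tot{\bar b_j}\bigr)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), integrate $-\frac d{d\tau}F(z_\tau)=\sum_jp_j(-o_j)(2a_j(o_j)-\tot{a_j})$.
For (ii), the coefficient of $\bar b_j(\pm1)$ in $L(\pi)$ is $\half(1\pm\pi_j)(1\mp\pi_j/2)=p_j(\pm1)-\pi_j^2/4$, and $\sum_jp_j^\top\bar b_j=g(\zero)-f(\zero)$.

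For (iii), let $\psi(\tau)=F(\tau p)$ and $B=\sum_j\tot{b_j}$.
Let $N$ be the total absolute value of the negative entries of the $b_j$, so that $\sum_j\|b_j\|_1=B+2N$.
Adding mass $1-\tau$ at each negative entry gives $0\le\psi-(1-\tau)N$ by concavity.
Removing mass $\tau/4$ at each positive entry gives $0\le\psi-\tau N/4$.
Hence $N\le5\psi$.
Since $|\psi'-B/2|\le(B+2N)/4$, we get $B/4-3\psi\le\psi'\le B+3\psi$.
The left inequality gives $\int B\le16A$ and thus the first claim.
The right one gives the second claim by Gr\"onwall's inequality.
\end{proof}

Part (ii) provides enough slack for elements with a large bias $|\pi_j|$.
For the other elements we need to understand when the analysis is nearly tight.

\subsection{Nearly tight functions are nearly quadratic}
Let $g\ge0$ be bisubmodular on a set $I$, let $\delta=0.01$, and let $\pi\in[-\delta,\delta]^I$.
In this subsection and the next, $F,\Phi,L,b_j,\sigma$ are defined for the function $g$ with $J=I$. Put
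\begin{gather*}
\Lambda_1=\Phi(\pi/2)+L,\qquad \Lambda_2(y)=2\Phi(\zero)-g(\zero)+\nabla\Phi(\zero)^\top y,\qquad \kappa_j=\tot{\nabla_jF(\zero)},\\
d_j=20\int_{0.45}^{0.55}\tot{b_j(\tau)}\,d\tau,\qquad \hat Hv=\frac{\nabla\Phi(2\delta v)-\nabla\Phi(\zero)}{\delta},\qquad e(v)=\hat Hv-d\circ v
\end{gather*}
for $v\in[-1,1]^I$. The map $\hat H$ need not be linear.

Fix a full $o$. Let $G(c,w)$ be the value of $F$ when $j$ gets the correct label $o_j$ with probability $c_j$ and the wrong label with probability $w_j$.
The partial gradients $G_c,G_w$ are nonincreasing, and $G_c+G_w\ge0$.
Moreover $o\circ\nabla\Phi(m)=\half(G_c-G_w)$ at $c=1-w=(1+o\circ m)/2$.
With $\Gamma(w)=G(\half,w)-G_w(\half,\half)^\top w$, we have the identity
\begin{equation}\label{eq:center}
\Lambda_2(o)-g(o)=\bigl[2G(\half,0)-G(0,0)-G(1,0)\bigr]+2\bigl[\Gamma(\half)-\Gamma(0)\bigr]+\half\one^\top(G_c+G_w)(\half,\half).
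\end{equation}
All three terms are nonnegative, the second because $\nabla\Gamma\ge0$ on $[0,\half]^I$.
So $\Lambda_2$, like $\Lambda_1$, is a certificate. Let
\[
\Sigma=\Lambda_1(o)+\Lambda_2(o)-2g(o).
\]
For scalars or vectors, $X\approx Y$ means $\|X-Y\|_1=O(\Sigma)$, and $X\gtrapprox Y$ means $\|(Y-X)_+\|_1=O(\Sigma)$.
The implied constants are absolute.

\begin{lemma}\label{lem:rigid}
There is a map $\cH:[-1,1]^I\to\R^I$, depending on $o$, such that for all $v,v'$ and $j$:
\begin{itemize}
\item[(i)] $v'^\top\cH v\approx v^\top\cH v'$;
\item[(ii)] $d\gtrapprox|\cH v|$, where the absolute value is entrywise;
\item[(iii)] $\dev(v):=\|\hat Hv-\cH v\|_1\approx o^\top e(v)$;
\item[(iv)] $d_j\gtrapprox\kappa_j$.
\end{itemize}
\end{lemma}
Testing (i) against sign vectors shows that $\cH$ is \emph{nearly linear}: up to $\approx$, it preserves every linear relation in the cube that has a bounded number of bounded coefficients.

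\begin{proof}
Let $c^*$ and $w^*=1-c^*$ be the probabilities of the correct and wrong labels under $p(\pi/2)$. Their entries are within $0.0025$ of $\half$.
Put $w_\tau=\tau w^*$, $\underline c_\tau=\tau c^*$, and $\bar c_\tau=1-w_\tau$.
By the definition of $\sigma$, for $\underline c_\tau\le c,c'\le\bar c_\tau$,
\begin{equation}\label{eq:T1}
\|G_c(c,w_\tau)-G_c(c',w_\tau)\|_1\le2\sigma(\tau),\qquad \|(G_c+G_w)(\bar c_\tau,w_\tau)\|_1\le4\sigma(\tau).
\end{equation}
Call $\tau$ \emph{good} if $\sigma(\tau)\le100\Sigma$. Every interval of length $0.01$ contains a good time.

Let $w^0=0.075\cdot\one$. By \eqref{eq:center}, $\Gamma$ is constant on $[0,\half]^I$ up to $O(\Sigma)$.
By concavity, $\nabla\Gamma(w^0)^\top w^0\le\Gamma(w^0)-\Gamma(0)$. Therefore
\begin{equation}\label{eq:T3}
G(\half,\cdot)\text{ is affine on }[0,\half]^I\text{ up to }O(\Sigma),\qquad o\circ\nabla\Phi(\zero)\approx-G_w(\half,\half)\approx-G_w(\half,w^0).
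\end{equation}

We use the following \emph{three-point principle}.
Suppose a concave function of one variable is within $O(\Sigma)$ of an affine function at three points that are at least $0.01$ apart.
Subtract the chord through the outer two points. The difference is nonnegative, concave, and $O(\Sigma)$ at the middle point, hence $O(\Sigma)$ throughout.
So the derivative is constant up to $O(\Sigma)$ between the outer points, at distance at least $0.01$ from them.
Suppose the function is the restriction of a function with nonincreasing gradient to a line whose direction has entries at least $1/4$.
Then this gradient is constant up to $\approx$ on the whole box spanned by that part of the line.

\smallskip\noindent\emph{Step 1: $G$ is nearly biaffine.}
Let $\omega\in\{0.1,0.4\}$. We claim that on the region
\[
c\in[\omega+0.05,\,0.95-\omega]^I,\qquad w\in W:=[0.05,\omega]^I,
\]
up to $\approx$, the vector $G_w$ does not depend on $w$ and $G_c$ does not depend on $c$.

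Choose good times $\tau_1\le0.01$, $\tau_2\in[0.15,0.16]$, and $\tau_3\in[2\omega+0.05,2\omega+0.06]$.
Let $c\in[\omega+0.04,0.96-\omega]^I$. At these three times, $c$ and $1-c$ lie between $\underline c_\tau$ and $\bar c_\tau$.
So \eqref{eq:T1} gives $G(c,w_\tau)+G(1-c,w_\tau)\approx2G(\half,w_\tau)$, which is nearly affine in $\tau$ by \eqref{eq:T3}.
By the three-point principle, $G_w(c,\cdot)+G_w(1-c,\cdot)$ is nearly constant on the box from $w_{0.05}$ to $w_{2\omega+0.02}$, which contains $W$.
Both summands are monotone, so $G_w(c,\cdot)$ is nearly constant there as well.

Consequently $n(w)=2G(\half,w)-G(\omega+0.04,w)-G(0.96-\omega,w)\ge0$ is nearly affine on $W$.
By \eqref{eq:T1}, $n(w_{\tau_2})\approx0$.
For $w\in W$, the point $w'=w_{\tau_2}-0.01(w-w_{\tau_2})$ is in $W$, and $0.01n(w)+n(w')\approx1.01n(w_{\tau_2})$.
Hence $n(w)\approx0$, and the three-point principle gives the claim about $G_c$.

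\smallskip\noindent\emph{Step 2: the mixed derivative.}
Define the nondecreasing maps $P(c)=-G_w(c,w^0)$ and $Q(w)=-G_c(\half,w)$. For $y\in[-1,1]^I$ put
\[
\cP y=\frac{P(\half+\delta y)-P(\half)}\delta,\qquad \cQ y=\frac{Q(w^0+\delta y)-Q(w^0)}\delta.
\]
Evaluate $G(c,w)-G(c,w^0)-G(\half,w)+G(\half,w^0)$ in two ways. In either region of Step 1 this gives
\[
(P(c)-P(\half))^\top(w-w^0)\approx(Q(w)-Q(w^0))^\top(c-\half).
\]
In particular $y'^\top\cP y\approx y^\top\cQ y'$, so $\cP$ and $\cQ$ are nearly linear.
Letting one of $c,w$ be arbitrary and testing against sign vectors, we obtain
\begin{equation}\label{eq:affine}
P(c)\approx P(\half)+\cP(c-\half),\qquad Q(w)\approx Q(w^0)+\cQ(w-w^0)
\end{equation}
for $c\in[0.15,0.85]^I$ and $w\in[0.05,0.4]^I$.

\smallskip\noindent\emph{Step 3: $\cP\approx\cQ$ and $\cP\one\approx d$.}
Choose good times $\tau_4\in[0.40,0.41]$ and $\tau_5\in[0.59,0.60]$, and let $c_\tau$ be either of the paths $\underline c_\tau,\bar c_\tau$.
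On $[\tau_4,\tau_5]$ we have $Q(w_\tau)\approx q_0+\tau\cQ w^*$ for a fixed vector $q_0$.
By \eqref{eq:T1} and Step 1, at the two endpoints $G(c_\tau,w_\tau)$ agrees, up to a common constant and $O(\Sigma)$, with
\[
\tilde G(\tau)=-\tau P(\half)^\top w^*-(q_0+\tau\cQ w^*)^\top(c_\tau-\half).
\]
By Step 2, $\tilde G'(\tau)\approx-P(c_\tau)^\top w^*-Q(w_\tau)^\top\dot c_\tau$.
The derivative of $G(c_\tau,w_\tau)$ is $G_w^\top w^*+G_c^\top\dot c_\tau$, and $\|G_c(c_\tau,w_\tau)+Q(w_\tau)\|_1\le2\sigma(\tau)$.
Comparing the two integrals gives
\[
\int_{\tau_4}^{\tau_5}\bigl(G_w(c_\tau,w_\tau)+P(c_\tau)\bigr)^\top w^*\,d\tau\approx0.
\]
The vector in parentheses is nonpositive because $w_\tau\ge w^0$.
Thus, with $E(c,w)=-P(c)-Q(w)$,
\begin{equation}\label{eq:E}
\int_{\tau_4}^{\tau_5}\bigl\|(G_c+G_w-E)(c_\tau,w_\tau)\bigr\|_1\,d\tau=O(\Sigma).
\end{equation}

For the path $\bar c_\tau$, \eqref{eq:E} and \eqref{eq:T1} yield a time $\tau\in[\tau_4,\tau_5]$ with $E(1-w_\tau,w_\tau)\approx0$.
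By monotonicity, $E\ge G_c+G_w\ge0$ whenever $c\ge\half$ and $w\ge w^0$.
At $w=w_\tau\pm\delta y$, \eqref{eq:affine} therefore gives $0\le E(1-w,w)\approx\pm\delta(\cP y-\cQ y)$.
Hence $\cP y\approx\cQ y$, and $E(c,w)\approx\cP(1-c-w)$ in the range of \eqref{eq:affine}.

On the path $\underline c_\tau$, the entries of $G_c+G_w$ are $\tot{b_j(\tau)}$, and $E\approx(1-\tau)\cP\one$.
So \eqref{eq:E} gives $d\approx\cP\one$.

\smallskip\noindent\emph{Step 4: proof of (i)--(iii).}
Let $\cH v=o\circ\cP(o\circ v)$.
Then (i) follows from Steps 2 and 3, and (ii) follows from $\cP(-\one)\le\cP y\le\cP\one$.
At $c=1-w=\half+\delta\,o\circ v$ we have
\[
o\circ\nabla\Phi(2\delta v)\ge-G_w(c,w)\ge P(c)=P(\half)+\delta\,o\circ\cH v.
\]
With \eqref{eq:T3}, this shows $o\circ(\hat Hv-\cH v)\gtrapprox\zero$, so $\dev(v)\approx o^\top(\hat Hv-\cH v)$.
Also $o^\top\cH v\approx v^\top\cH o\approx o^\top(d\circ v)$. This proves (iii).

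\smallskip\noindent\emph{Step 5: proof of (iv).}
Let $G^0,G^+,G^-$ be $G$ with element $j$ unlabeled, correct, and wrong, respectively.
Let $h=G^++G^--2G^0=(G_c+G_w)_j\ge0$.
On a segment from $X$ to $Y$ with midpoint $Z$, call $2\psi(Z)-\psi(X)-\psi(Y)$ the \emph{defect} of $\psi$.
If $X\le Y$, then $G^0,G^+,G^-$ have nonnegative defects. So $h(X)$ is at most $2h(Z)$ plus twice the defect of $G^0$.

For the segment from $(0,0)$ to $(1,0)$, the first bracket in \eqref{eq:center} equals
\[
G^0(Z)+G^+(Z)-G^0(X)-G^+(Y).
\]
This is half the sum of the defects of $G^0$ and $G^+$, plus $\half\bigl((G^+-G^0)(X)-(G^+-G^0)(Y)\bigr)\ge0$.
For the segment from $(\half,0)$ to $(\half,\half)$, the function $\half(G^0+G^+)$ is $G(\half,\cdot)$ with $w_j=0$, which is nearly affine by \eqref{eq:T3}.
In both cases the defect of $G^0$ is $O(\Sigma)$. Hence
\[
\kappa_j=h(0,0)\le4h(\half,\tfrac14)+O(\Sigma)\le4E(\half,\tfrac14)_j+O(\Sigma)\approx d_j.\qedhere
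\]
\end{proof}

\subsection{Correlated rounding}
Let $v^\theta_j$ be the sign of $\pi_j$ if $|\pi_j|>\theta$, and zero otherwise.
For $\|\pi\|_\infty\le\pi_0$ we have $\pi=\int_0^{\pi_0}v^\theta\,d\theta$.
Define a distribution $\mu$ as follows.
With probability $1/2$ let $m=\pi/2$. Otherwise let $m=\pi_0v^\theta/2$, where $\theta$ is uniform in $[0,\pi_0]$.
Then draw the labels from $p(m)$.

\begin{lemma}\label{lem:small}
There are absolute constants $\pi_0,c_1>0$ such that, if $\|\pi\|_\infty\le\pi_0$, then for each $u\in I$ there is an explicit certificate for $g$ with
\[
\Lambda(\pi)\le2\,\E_\mu g-g(\zero)-c_1|\pi_u|\kappa_u,\qquad \|\ell\|_1=O(\max g),\qquad |\ell_j|=O(\kappa_j+g(\zero)).
\]
\end{lemma}
\begin{proof}
Let $\pi_0=4\delta\lambda$, where $\lambda\le1/4$ is chosen below, and let $\rho=|\pi_u|$.
Double integrals are over $\theta\in[0,\pi_0]$ and $\tau\in[0,1]$.
Integrating $\nabla\Phi$ along rays gives
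\begin{equation}\label{eq:gain}
2\,\E_\theta\Phi(\pi_0v^\theta/2)=2\Phi(\zero)+\nabla\Phi(\zero)^\top\pi+Z,\qquad Z=\delta\iint(v^\theta)^\top\hat H(\lambda\tau v^\theta).
\end{equation}
Define
\begin{gather*}
\ell'=\frac{\delta\lambda}4e(v^0)+\frac{\delta\lambda}2e(v^{\rho/2})+2\delta\iint e(\lambda\tau v^\theta),\\
\Lambda(y)=\half\Bigl(\Lambda_1(y)+\Lambda_2(y)+Z+\ell'^\top(y-\pi)-\frac{\delta\lambda}4\rho\kappa_u\Bigr).
\end{gather*}
The bound on $\Lambda(\pi)$ follows from Lemma~\ref{lem:ray}(ii) and \eqref{eq:gain}, with $c_1=\delta\lambda/8$.
Every marginal gain of $j$ has absolute value at most $\kappa_j+g(\zero)$, which gives the bound on $\ell_j$.
Removing mass $1/4$ at each positive entry of $\nabla F(p(m))$ shows $\|\nabla\Phi(m)\|_1\le4\max g$ for $\|m\|_\infty\le\half$.
With Lemma~\ref{lem:ray}(iii), this gives the bound on $\|\ell\|_1$.

It remains to show that $\Lambda$ is a certificate.
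Fix $o$, take $\cH$ from Lemma~\ref{lem:rigid}, and put $\cL(y,v)=y^\top(d\circ v-\cH v)$.
By (iii) and $\|\pi\|_\infty\le\half$,
\begin{equation}\label{eq:probe}
e(v)^\top(o-\pi)\gtrapprox\half\dev(v)+\cL(\pi,v).
\end{equation}
Let $S_\theta$ be the support of $v^\theta$. For $\theta\ge\theta'$,
\begin{align}
\cL(v^\theta,v^{\theta'})&=\sum_{j\in S_\theta}\bigl(d_j-v^0_j(\cH v^{\theta'})_j\bigr),\label{eq:L1}\\
2(v^\theta)^\top\cH v^\theta+\cL(v^\theta,v^0)&\approx\sum_{j\in S_\theta}\bigl(d_j+v^0_j(\cH(2v^\theta-v^0))_j\bigr).\label{eq:L2}
\end{align}
By (ii), in both sums the negative terms total $O(\Sigma)$.
By (i), it follows that $\cL(v^\theta,v^{\theta'})\gtrapprox0$ for all $\theta,\theta'$. Hence $\cL(\pi,\lambda\tau v^{\theta'})\gtrapprox0$.

Let $z=v^0_u(\cH v^{\rho/2})_u$.
For $\rho/2\le\theta<\rho$, the term $j=u$ in \eqref{eq:L1} gives $\cL(v^\theta,v^{\rho/2})\gtrapprox d_u-z$.
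For $\theta<\rho/2$, the vector $2v^\theta-v^0-2v^{\rho/2}$ lies in the cube.
So, by (ii) and near linearity, the term $j=u$ in \eqref{eq:L2} is $\gtrapprox2z$.
Integrating over $\theta$ cancels $z$:
\begin{equation}\label{eq:heavy}
\int_0^{\pi_0}(v^\theta)^\top\cH v^\theta\,d\theta+\half\cL(\pi,v^0)+\cL(\pi,v^{\rho/2})\gtrapprox\frac\rho2d_u\gtrapprox\frac\rho2\kappa_u.
\end{equation}
Finally, near linearity gives
\[
Z\ge\frac{\delta\lambda}2\int_0^{\pi_0}(v^\theta)^\top\cH v^\theta\,d\theta-\delta\iint\dev(\lambda\tau v^\theta)-O(\pi_0\Sigma).
\]
Apply \eqref{eq:probe} to each term of $\ell'$. The last term of $\ell'$ cancels the deviations, and \eqref{eq:heavy} gives
\[
Z+\ell'^\top(o-\pi)\ge\frac{\delta\lambda}4\rho\kappa_u-O(\lambda\Sigma),
\]
where the implied constant does not depend on $\lambda$.
For a small absolute $\lambda$, the error is at most $\Sigma$, and so $\Lambda(o)\ge g(o)$.
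\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round2}]
Let $J=\{j:|\pi_j|>\pi_0\}$ and $I=V\setminus J$.
Let $\mu_\pi$ draw the labels of $J$ from $p(\pi/2)$ and, independently, those of $I$ from $\mu$.
Apply Lemma~\ref{lem:ray} to $f$ and $J$, and Lemma~\ref{lem:small} to the resulting function $g$.
For each $u\in I$, list the sum of $L$ and the certificate for $g$. (If $I=\emptyset$, use the constant $g(\zero)$ for the latter.)
For the $u$ that maximizes $|\pi_u|\kappa_u$,
\[
2\,\E_{\mu_\pi}f-\half f(\zero)-\Lambda(\pi)\ge\half f(\zero)+\frac{\pi_0^2}4\sum_{j\in J}\tot{\bar b_j}+c_1|\pi_u|\kappa_u=\Omega(A+|\pi_u|\kappa_u)
\]
by Lemma~\ref{lem:ray}(iii).
That lemma also gives $\sum_{j\in J}|\ell_j|=O(A)$, so $\|\ell\|_1=O(\max f)=O(1)$.
For $j\in I$ we have $|\pi_j\ell_j|=O(|\pi_u|\kappa_u+A)$, since $g(\zero)\le A$.
Thus $\sum_j|\pi_j|\ell_j^2=O(A+|\pi_u|\kappa_u)$.
\end{proof}

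\subsection{Main algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
For $\xi\in(0,1]$ and a large constant $K$, we use a signed entropy regularizer (cf.~\cite{GHS}):
\[
R(\pi)=K\bigl((|\pi|+\xi)\ln(1+|\pi|/\xi)-|\pi|\bigr),\qquad R''(\pi)=\frac K{|\pi|+\xi}.
\]
A step of length $x$ contributes positively to $\stab(\pi,\ell)$ only if $Kx<2|\ell|(|\pi|+\xi+x)$.
So $\stab(\pi,\ell)\le4(|\pi|+\xi)\ell^2/K$ for $|\ell|\le K/4$.
Let $M_t=\max f_t$. Lemma~\ref{lem:ftrl} and Theorem~\ref{thm:round2} give, for every full $o$,
\begin{equation}\label{eq:base}
\sum_t\bigl(f_t(o)+\half f_t(\zero)\bigr)\le2\sum_t\E_{\mu_{\pi_t}}f_t+O\bigl(n\log(1+1/\xi)\bigr)+\sum_t(\xi M_t+2\eps_t).
\end{equation}

It remains to pay for the last sum.
For each $j\in V$ and each label $i$, run a copy of Algorithm~\ref{alg} on $f_t$ with element $j$ fixed to $i$.
In each round, follow a copy drawn by multiplicative weights with rate $\eta=1/(8n)$, fed with estimates in $[0,1]$ of the copies' expected rewards.
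In terms of these estimates, multiplicative weights earns at least $1-\eta$ times the best copy's total, minus $\eta^{-1}\ln(2n)$~\cite{AHK}.
Use enough samples that all estimation errors of round $t$ total at most $\xi M_t$ in expectation.

Let $o$ be a full optimum in hindsight, with value $\mathrm{OPT}$. Write $f^{j,i}$ for the value of $f$ when only $j$ is labeled, with label $i$.
For the copy $(j,o_j)$, the term $f_t(\zero)$ in \eqref{eq:base} is $f_t^{j,o_j}$.
Submodularity gives $\sum_jf_t^{j,o_j}\ge f_t(o)$.
Averaging \eqref{eq:base} over these $n$ copies, we get
\[
2\,\E\sum_tf_t(x_t)\ge\Bigl(1-\frac1{8n}\Bigr)\Bigl(1+\frac1{2n}\Bigr)\E\,\mathrm{OPT}-O\bigl(n\log(2n/\xi)\bigr)-O(\xi)\,\E\sum_tM_t.
\]
The coefficient of $\E\,\mathrm{OPT}$ is at least $1+\frac1{4n}$.
Labeling an element uniformly never decreases the expected value, so a uniform full vector has expected value at least $\half(f_t^{j,+1}+f_t^{j,-1})$ for every $j$.
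Since $M_t\le\sum_j(f_t^{j,+1}+f_t^{j,-1})$, this implies $\sum_tM_t\le2n\,\mathrm{OPT}$.
Taking $\xi$ to be a small constant times $n^{-2}$ completes the proof.
\end{proof}

\section{Bounded $\frac k{2k-1}$-regret for $k$-submodular maximization}\label{sec:many}
We treat parts (a) and (b) together.
Let $\beta=1-1/k$ in case (a) and $\beta=1$ in case (b), so that the target ratio is $1/(1+\beta)$.
For $Y\ge0$, we write $X\lesssim Y$ if $X\le k^{O(1)}Y$, and $X\gtrsim Y$ if $X\ge k^{-O(1)}Y$.

For $\pi\in\Delta_k$, let $r(\pi)=\|\pi-\one/k\|$.
In case (a), call $\pi$ \emph{balanced} if $|k\pi(i)-1|\le\eps:=1/(100k^2)$ for all $i$.
In case (b), no vector is called balanced.

A vector $b\in\K$ has at most one negative entry, and every other entry is at least its absolute value.
It follows that $\|b\|_\infty\le\tot b$ and $\|b\|_1\le3\tot b$.
In case (a) it also follows that
\begin{equation}\label{eq:weights}
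\sum_{i\in S}w_ib(i)\ge\frac{\min w}4\sum_{i\in S}|b(i)|\qquad\text{if }|S|\ge k-1\text{ and }0<\max w\le2\min w.
\end{equation}

\subsection{A selection rule with slack}
\begin{lemma}\label{lem:select}
For each $\pi\in\Delta_k$ one can compute $p\in\Delta_k$ and a $k^{O(1)}$-Lipschitz map $\ell:\K\to\R^k$ with $\ell(\zero)=\zero$, such that for all $a\le b$ in $\K$:
\begin{itemize}
\item[(i)] $a(i)-p^\top a\le\ell(b)(i)$ for every $i$;
\item[(ii)] $\beta p^\top b-\pi^\top\ell(b)$ is $\gtrsim r(\pi)^2\tot b$, and it is $\gtrsim\tot b$ if $\pi$ is unbalanced;
\item[(iii)] if $\pi$ is balanced, then $|kp(i)-1|\le2\eps$ and $\ell(b)(i)=(1-p(i))b(i)$.
\end{itemize}
\end{lemma}
\begin{proof}
In this proof, labels are written as subscripts. In case (a), let $\phi(x)=x/(x+\beta)$ and
\[
E=1-\sum_i\phi(\pi_i)=\beta\sum_i\frac{(\pi_i-1/k)^2}{\pi_i+\beta}\ge\frac{r(\pi)^2}3.
\]
In particular, $E\gtrsim1$ if $\pi$ is unbalanced.

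Suppose first that the functions are monotone or that $\pi$ is balanced.
Let $p_i=(\pi_i+q)/(\pi_i+\beta)$, where $q\ge\beta E/k$ makes $p$ sum to one, and let $\ell(b)_i=(1-p_i)b_i$.
The expression in (ii) equals $q\tot b$.
For balanced $\pi$, the map $x\mapsto(x+q)/(x+\beta)$ is $1$-Lipschitz on the range of the $\pi_i$, which gives (iii).
Part (i) holds because $\sum_{i'\ne i}p_{i'}a_{i'}\ge0$, by monotonicity or by \eqref{eq:weights}.

In the remaining cases, sort $\pi_1\ge\dots\ge\pi_k$. Given $p$, put
\[
q_i=(\pi_i+\beta)p_i-\pi_i,\qquad \gamma_i=\max_{i'\in\{1,2\}\setminus\{i\}}(2p_{i'}+p_i-1)_+.
\]
We will find $p$ such that $2p_{i'}+p_i\le1$ whenever $i'\ge3$ and $i\ne i'$, and such that the quantities
\begin{equation}\label{eq:three}
\min_iq_i,\qquad\min_i\bigl(\beta+2\pi_i-2(1+\beta)p_i\bigr),\qquad\sum_{i\ge3}q_i-\pi^\top\gamma
\end{equation}
are all $\gtrsim1$.

To see that this suffices, write $b=b'+yz$. Here $y=(-\min_i b_i)_+$, and $z$ is $-1$ at a smallest entry of $b$ and $+1$ elsewhere. Then $b'\ge0$. Define
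\[
\ell(b)_i=(1-p_i)b'_i+\gamma_i\min_{i'\ge3}b'_{i'}+y(z_i-p^\top z).
\]
The vector $a'=a-yz$ is in $\K$, and $a'\le b'$.
If $a'_{i'}=-x<0$ for some $i'\ne i$, then all other entries of $a'$ and $b'$ are at least $x$, and
$a'_i-p^\top a'\le(1-p_i)b'_i+x(2p_{i'}+p_i-1)$.
Otherwise $a'_i-p^\top a'\le(1-p_i)b'_i$. This proves (i).
The expression in (ii) equals $q^\top b'-(\pi^\top\gamma)\min_{i\ge3}b'_i+y(\beta+2\pi_m-2(1+\beta)p_m)$, where $z_m=-1$.
Bounding the minimum by the $q$-weighted average of $b'_3,\dots,b'_k$ shows that this is $\gtrsim\tot{b'}+y\gtrsim\tot b$.

\smallskip\noindent\emph{Case $k=3$.}
Take $p_i=(2+3\pi_i)/9$, so that $q_i=(3\pi_i^2-4\pi_i+2)/9$.
Then $\pi^\top\gamma=\frac23\pi_2(\pi_1-\pi_3)\le(1-2\pi_3)^2/6\le q_3-1/18$.
The other conditions are immediate.

\smallskip\noindent\emph{Case $k=4$.}
Take $p_i=(1+4\pi_i)/8$, so that $q_i=(4\pi_i^2-3\pi_i+1)/8\ge7/128$.
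We have
\[
\pi_1\gamma_1\le\pi_1\Bigl(\frac38-\frac{\pi_1}2\Bigr)_+\le\frac9{128},\qquad
\sum_{i\ge2}\pi_i\gamma_i\le(1-\pi_1)\Bigl(\frac{\pi_1}2-\frac18\Bigr)_+\le\frac9{128}.
\]
If $\gamma_1>0$, then $\pi_3+\pi_4<1/6$ and $q_3+q_4\ge24/128$.
So the third quantity in \eqref{eq:three} is at least $5/128$ in either case.
The other conditions are again immediate.

\smallskip\noindent\emph{Case $k\ge5$.}
Take $p_i=\phi(\pi_i)+E\lambda_i$, where $\lambda_1=\lambda_2=\zeta$ is a small absolute constant and $\lambda_i=(1-2\zeta)/(k-2)$ for $i\ge3$.
Then $q_i=(\pi_i+\beta)E\lambda_i\gtrsim1$.
For $i'\ge3$, the labels other than $i,i'$ include one of $1,2$ and one label $\ge3$. Their total mass is thus at least $p_{i'}$, that is, $2p_{i'}+p_i\le1$.

Let $\chi(x)=(1-x)\phi(x)=(1+\beta)\phi(x)-x$. Since $\beta\ge4/5$,
\begin{equation}\label{eq:chi}
\chi(x)\le\frac15-\frac{(x-2/5)^2}{x+4/5},\qquad(1+\beta)E=\beta-\sum_i\chi(\pi_i).
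\end{equation}
The second quantity in \eqref{eq:three} is the minimum of $\beta-2\chi(\pi_i)-2(1+\beta)E\lambda_i$.
For $i\le2$ this is at least $2/5-2\zeta$.
For $i\ge3$ we have $\lambda_i,\pi_i\le1/3$, so it is at least $\beta/3-\frac43\chi(\pi_i)\ge4/765$.

For the third quantity, a change of $\zeta$ has effect $O(\zeta E)$. So it suffices to prove a lower bound $\Omega(E)$ at $\zeta=0$.
Let $x=\pi_1$, $y=\pi_2$, $P=\phi(x)$, and $Q=\phi(y)$. At $\zeta=0$ the quantity is at least
\[
X=\beta E-x(2Q+P-1)_+-(1-x)(2P+Q-1)_+.
\]
If $2P+Q\le1$, then $X=\beta E$.
Otherwise we use $\beta E=\sum_i\pi_i\phi(\pi_i)-1/k\ge xP+yQ-1/5$ to show $X=\Omega(1)$.

If $2Q+P\ge1$, this gives $X\ge\frac45-2\chi(x)-2\chi(y)+(1-x-y)Q$.
By \eqref{eq:chi} this is bounded away from zero: the first three terms have a positive sum unless $(x,y)$ is near $(\frac25,\frac25)$, where the last term is positive.

If $2Q+P<1<2P+Q$, then $P>1/3$, so $w:=1-x<3/5$. As $(w-y)Q\le\frac5{16}w^2\le\frac3{16}w$,
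\[
X\ge w-\tfrac15-(3w-1)P-(w-y)Q\ge\tfrac{13}{16}w-\tfrac15-(3w-1)P.
\]
For $w\ge1/3$, use $P\le1/(5w)$ to get $X\ge\frac{13}{16}w+\frac1{5w}-\frac45\ge2\sqrt{13/80}-\frac45>0$.
For $w<1/3$, use $P\ge2/5$ to get $X\ge\frac15-\frac{31}{80}w>0.07$.
\end{proof}

\subsection{The one-round problem}
Given $\pi\in\Delta_k^V$, let $p_j$ and $\ell_j(\cdot)$ be obtained from $\pi_j$ by Lemma~\ref{lem:select}.
The player draws the labels independently from $p$. Let $\nu=2-\frac1{2k}$.

\begin{theorem}\label{thm:roundk}
For each $f$ with values in $[0,1]$ there is a list of $O(\log(nk))$ certificates, one of which satisfies
\[
(1+\beta)F(p)-\Lambda(\pi)\gtrsim\frac{s(f)}n+\sum_j\|\ell_j\|\bigl(r(\pi_j)^2+\|\ell_j\|^\nu\bigr).
\]
\end{theorem}
\begin{proof}
Let $s=s(f)$. If $s=0$, then $f$ is constant and is its own certificate.
Otherwise let $u$ be an element attaining $s$, and put $M=\min\{1,ns\}$.

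\smallskip\noindent\emph{Step 1: the greedy certificates.}
For $\omega\in\{0,\dots,k\}$, let $F^\omega$ be $F$ with $u$ fixed to $\omega$.
Given a full $o$, define $x_\tau=(1-\tau)p$ and $z_\tau=x_\tau+\tau o$ on $V\setminus\{u\}$. Here $\tau$ is the \emph{remaining} time. Put
\[
b_j^\omega(\tau)=\nabla_jF^\omega(x_\tau),\qquad a_j^\omega(\tau)=\nabla_jF^\omega(z_\tau),\qquad h(\tau)=\nabla_uF(x_\tau),\qquad H=\tot h.
\]
The function $H$ is nonnegative and nondecreasing, and $H(1)\ge s$.

Let $\tau$ run from $1$ to $0$, and switch $u$ to the distribution $p_u$ at a time $\theta\in(0,1]$.
This moves $\zero$ to $p$ along $x_\tau$, and $o$ to $p$ along $z_\tau$.
The average gradients along the first path are
\[
\bar b^\theta_u=h(\theta),\qquad \bar b^\theta_j=\int_\theta^1b_j^0\,d\tau+\int_0^\theta\sum_{\omega\in[k]}p_u(\omega)b_j^\omega\,d\tau\quad(j\ne u).
\]
Those along the second path satisfy $\bar a^\theta_j\le\bar b^\theta_j$, and
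\[
F(p)-f(\zero)=\sum_jp_j^\top\bar b^\theta_j,\qquad f(o)-F(p)=\sum_j\bigl(\bar a^\theta_j(o_j)-p_j^\top\bar a^\theta_j\bigr).
\]
By Lemma~\ref{lem:select}, $\Lambda_\theta(y)=F(p)+\sum_j\ell_j(\bar b^\theta_j)^\top y_j$ is a certificate, and
\begin{equation}\label{eq:Theta}
\Theta_\theta:=(1+\beta)F(p)-\Lambda_\theta(\pi)\gtrsim\sum_jr(\pi_j)^2\tot{\bar b^\theta_j}+\sum_{j\text{ unbalanced}}\tot{\bar b^\theta_j}.
\end{equation}
The gap $\Lambda_\theta(o)-f(o)$ is a sum of nonnegative terms, one for each element. For balanced $j$ the term is
\begin{equation}\label{eq:gap}
(1-p_j(o_j))(\bar b^\theta_j-\bar a^\theta_j)(o_j)+\sum_{i\ne o_j}p_j(i)\bar a^\theta_j(i).
\end{equation}

We have $\sum_j\tot{\bar b^\theta_j}\lesssim M$.
Indeed, each term is at most $ks$.
The unbalanced terms total $\lesssim1$ because $\Theta_\theta\le2$.
The balanced terms then total $\lesssim1$ by \eqref{eq:weights} and $\sum_jp_j^\top\bar b^\theta_j\le1$.
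Hence $\sum_j\tot{\bar b_j^\theta}^{1+\nu}\lesssim Ms^\nu$.
Both $Ms^\nu$ and $s/n$ are at most $s(s/M)^{\nu-1}$.
It therefore suffices to find a certificate such that, for some $\theta$,
\begin{equation}\label{eq:goal}
\|\ell_j\|\lesssim B_j:=\tot{\bar b^1_j}+\tot{\bar b^\theta_j},\qquad
(1+\beta)F(p)-\Lambda(\pi)\gtrsim s(s/M)^{\nu-1}+\sum_jr(\pi_j)^2B_j.
\end{equation}
If $\pi_u$ is unbalanced, then $\Lambda_1$ works by \eqref{eq:Theta}, since $\tot{\bar b^1_u}\ge s$.
From now on $\pi_u$ is balanced, so we are in case (a).

\smallskip\noindent\emph{Step 2: the correction terms.}
Let $\delta=1/(6k)$ and $\kappa=1+\beta-\delta$.
Let $\eta$ be the largest power of $1/2$ with $\eta^{1-2\delta}\le s/(8k^3M)$.
Since $(\beta+\delta)/(1-2\delta)\le\nu-1$,
\begin{equation}\label{eq:eta}
k\eta^\kappa M\le\frac{s\eta^{\beta+\delta}}{8k^2},\qquad\eta^{\beta+\delta}\gtrsim(s/M)^{\nu-1}.
\end{equation}
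Let $\theta\in[\eta,1]$ be a power of $1/2$.
Let $I$ be the set of balanced elements other than $u$, and let $I'$ be the set of unbalanced elements.
Put $b_j=\sum_{\omega\in[k]}b_j^\omega$ and $e_i=h(i)-h(i+1)$, with labels taken cyclically. Define
\begin{align*}
Y&=\sum_{j\in I'}\tot{\bar b^1_j},\\
N(y)&=\int_\eta^1\Bigl(\frac\eta\tau\Bigr)^\kappa\sum_{j\in I}\sum_{i\in[k]}\bigl((\kappa-1+p_j(i))y_j(i)-p_j(i)\bigr)b_j(i)\,d\tau,\\
g_i&=\Bigl(\frac\eta\theta\Bigr)^\beta h(\theta)(i)-e_i(\eta)+\int_\eta^\theta\Bigl(\frac\eta\tau\Bigr)^\beta\Bigl(\frac{\beta e_i}\tau-3\eps H'\Bigr)d\tau.
\end{align*}
Let $\tilde g_i$ be $g_i$ clipped to $[0,H(\theta)]$.
None of these quantities depends on $o$, and integration by parts removes the derivative of $H$.
We claim that, for some $C=k^{O(1)}$ and every full $o$,
\begin{equation}\label{eq:claim}
\tilde g_{o_u}\le k\eta^\kappa M+N(o)+C(\Sigma+Y),\qquad\text{where }\Sigma=\Lambda_1(o)+\Lambda_\theta(o)-2f(o).
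\end{equation}

\smallskip\noindent\emph{Step 3: proof of \eqref{eq:claim}.}
Let
\[
\sigma(\tau)=\sum_{\omega\in[k]}\Bigl[\sum_{j\in I}\Bigl((b_j^\omega-a_j^\omega)(o_j)+\sum_{i\ne o_j}|a_j^\omega(i)|\Bigr)+\sum_{j\in I'}\tot{b_j^\omega}\Bigr].
\]
By \eqref{eq:gap} for $\Lambda_1$, \eqref{eq:weights}, and $p_u(\omega)\ge1/(2k)$, we have $\bar\sigma:=\int_0^1\sigma\lesssim\Sigma+Y$.

For $\omega\in[k]$, let $D^\omega(\tau)=F^\omega(z_\tau)-F^\omega(x_\tau)$.
By concavity, $D^\omega/\tau$ lies between $\sum_ja_j^\omega(o_j)$ and $\sum_jb_j^\omega(o_j)$.
For $j\in I'$, all entries of $a_j^\omega$ and $b_j^\omega$ are at most $\tot{b_j^\omega}$ in absolute value. Thus
\begin{equation}\label{eq:ode}
\begin{aligned}
D^\omega/\tau&=\sum_{j\in I}b_j^\omega(o_j)+O(\sigma),\\
\frac d{d\tau}F^\omega(z_\tau)&=\sum_{j\in I}(1-p_j(o_j))b_j^\omega(o_j)+O(\sigma),\\
-\frac d{d\tau}F^\omega(x_\tau)&=\sum_{j\in I}p_j^\top b_j^\omega+O(\sigma).
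\end{aligned}
\end{equation}
Also $(D^\omega)'\ge\sum_ja_j^\omega(o_j)\ge-\sigma$ and $D^\omega(0)=0$, so $D^\omega(\eta)\ge-\bar\sigma$.

Let $D=\sum_{\omega\in[k]}D^\omega$, and note $D(1)\le kM$.
Integrating $(\tau^{-\kappa}D)'$ over $[\eta,1]$ with \eqref{eq:ode} gives
\begin{equation}\label{eq:Dbound}
-k\bar\sigma\le D(\eta)\le k\eta^\kappa M+N(o)+O(k\bar\sigma).
\end{equation}

Next let $i=o_u$ and $W(\tau)=F^i(z_\tau)-F^{i+1}(z_\tau)=e_i+D^i-D^{i+1}$.
We have
\[
H'=\sum_{\omega\in[k]}\sum_{j\ne u}p_j^\top(b_j^0-b_j^\omega),\qquad b_j^0\ge b_j^\omega.
\]
Since $|1/k-p_j(o_j)|\le3\eps p_j(o_j)$ for $j\in I$, it follows that
\[
\sum_{j\in I}\Bigl|\frac1k-p_j(o_j)\Bigr|\,\bigl|(b_j^i-b_j^{i+1})(o_j)\bigr|\le3\eps H'.
\]
So \eqref{eq:ode} gives $W'\le\beta(W-e_i)/\tau+3\eps H'+O(\sigma)$.
Moreover, $W(\theta)=\bar a^\theta_u(i)-\bar a^\theta_u(i+1)$.
By \eqref{eq:gap} for $u$ in $\Lambda_\theta$ and by \eqref{eq:weights}, this is at least $h(\theta)(i)-k^{O(1)}\Sigma$.
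Integrating $(\tau^{-\beta}W)'$ over $[\eta,\theta]$, we obtain
\[
g_i\le D^i(\eta)-D^{i+1}(\eta)+k^{O(1)}(\Sigma+Y)\le D(\eta)+k^{O(1)}(\Sigma+Y).
\]
As $\tilde g_i\le\max\{g_i,0\}$, the two inequalities in \eqref{eq:Dbound} now give \eqref{eq:claim}.

\smallskip\noindent\emph{Step 4: the improved certificate.}
By \eqref{eq:Theta}, we can fix $\lambda=k^{-O(1)}$ such that $\lambda C\le1/2$ and $\lambda CY\le\Theta_1/4$ always hold. For each $\theta$, list
\[
\Lambda(y)=\half(\Lambda_1+\Lambda_\theta)(y)+\lambda\bigl(k\eta^\kappa M+N(y)+CY-\tilde g^\top y_u\bigr).
\]
By \eqref{eq:claim} this is a certificate, and its coefficients satisfy the first part of \eqref{eq:goal}.
At $y=\pi$, the coefficient of $b_j(i)$ in the sum defining $N$ is within $4\eps/k$ of $-\delta/k$.
So $N(\pi)\le0$ by \eqref{eq:weights}.

Now let $\theta$ maximize $H(\theta)\theta^{-\beta-\delta}$ among the powers of $1/2$ in $[\eta,1]$.
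Then $H(\tau)\le2H(\theta)(\tau/\theta)^{\beta+\delta}$ on $[\eta,\theta]$.
Integration by parts gives $\int_\eta^\theta\tau^{-\beta}H'\,d\tau\le(1+2/\delta)\theta^{-\beta}H(\theta)$.
Since $\sum_ie_i=0$,
\[
\sum_ig_i\ge\bigl(1-3\eps k(1+12k)\bigr)\Bigl(\frac\eta\theta\Bigr)^\beta H(\theta)\ge\frac12\Bigl(\frac\eta\theta\Bigr)^\beta H(\theta)\ge\frac12s\eta^{\beta+\delta}.
\]
Hence some $\tilde g_i$ is at least $s\eta^{\beta+\delta}/(2k)$, and so $\tilde g^\top\pi_u\ge s\eta^{\beta+\delta}/(4k^2)$. Therefore
\[
(1+\beta)F(p)-\Lambda(\pi)\ge\tfrac14\Theta_1+\half\Theta_\theta+\lambda\frac{s\eta^{\beta+\delta}}{8k^2}.
\]
With \eqref{eq:Theta} and \eqref{eq:eta}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Main algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Run Algorithm~\ref{alg} with $R(\pi)=8kK\,r(\pi)^q$, where $q=2/\nu\in[1+\frac1{4k},2)$.
The Hessian of $\|y\|^q$ is at least $q(q-1)\|y\|^{q-2}$ times the identity.
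With $r=r(\pi)$ and $x=\|\pi'-\pi\|$, this gives $D_R(\pi',\pi)\ge Kx^2(r+x)^{q-2}$.
If $\pi'$ contributes positively to $\stab(\pi,\ell)$, then by Young's inequality
\[
Kx\le\|\ell\|(r+x)^{2-q}\le\|\ell\|^\nu+(r+x)^2\le\|\ell\|^\nu+2r^2+3x.
\]
Hence $\stab(\pi,\ell)\le2\|\ell\|(r^2+\|\ell\|^\nu)/(K-3)$.

For a sufficiently large $K=k^{O(1)}$, Theorem~\ref{thm:roundk} pays for all stability terms in Lemma~\ref{lem:ftrl}.
Its term $s(f_t)/n$ pays for $2\,\E\eps_t$ when $\xi=k^{-O(1)}/n$ is small enough. Taking expectations,
\[
\E\max_o\sum_tf_t(o)\le(1+\beta)\,\E\sum_tf_t(x_t)+8kKn.\qedhere
\]
\end{proof}

\section{A lower bound}\label{sec:lower}
\begin{theorem}
Let $m=n\lfloor\log_3k\rfloor$ if $k\ge3$, and $m=\lfloor n/3\rfloor$ if $k\le2$.
In each setting of Theorem~\ref{thm:main}, every algorithm, efficient or not, has regret at least $\frac16\min\{T,m\}$ on some fixed sequence of functions.
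\end{theorem}
\begin{proof}
We describe $m$ random functions and use $f_t=0$ afterwards.
In each case one fixed solution has value $1$ on all $m$ functions, while the player's expected reward per round is at most $\alpha-1/6$.

For $k\ge3$, treat the elements one after another.
For element $j$, start with a set $S$ of $3^{\lfloor\log_3k\rfloor}$ labels.
In each of $\lfloor\log_3k\rfloor$ rounds, split $S$ into three equal parts and replace it by a random one. Present the indicator of $x(j)\in S$.
This function is monotone and $k$-submodular, and the player's expected reward is at most $1/3$.

For monotone functions with $k=2$, present in round $t$ the indicator that $x(t)$ equals a uniformly random label.
The player's expected reward is at most $1/2$, and $\alpha=2/3$.

For nonmonotone functions with $k=1$, take a fresh triple of elements in each round. Present the cut function of a uniformly random arc among its six arcs.
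No set cuts more than two of these arcs, so the expected reward is at most $1/3$.
For $k=2$, apply \eqref{eq:embed} to the same functions.
\end{proof}

\end{document}
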